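# How big is the big-hierarchy problem and how little is the little one? Sharp bounds on the Bayesian evidence without choosing a prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian calculations favour natural theories over the Standard Model with a Planck-scale cut-off, even after null results from the LHC. Those calculations use particular models and particular priors. We replace them with two sharp inequalities. The first bounds the evidence from above for any prior, however correlated, in terms of how well that prior already knows the parameters. The optimal bound is a minimax value of the derivative measures of fine-tuning. It improves the bound of Fowlie and Herrera by an arbitrarily large factor, and it shows that the traditional minimized measure bounds the Bayes factor, with a constant that we determine. The second inequality bounds the evidence from below, independently of the number of parameters. Together they give an explicit minimum Bayes factor for natural theories over nonparametric classes of priors, and a bound on the probability that new physics escapes the next collider.

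## I. Introduction

More than a decade of LHC data has revealed none of the particles that naturalness led many to expect. After the first run, Fowlie [1] argued that this should not be alarming. In Bayesian terms, the big-hierarchy problem is the tiny evidence for the Standard Model (SM), and the little-hierarchy problem is a comparatively mild loss of evidence for natural theories. The quantitative support was a Bayes factor of about $10^{30}$ for the constrained minimal supersymmetric SM over the SM, computed numerically with one set of priors [2].

The connection between evidence and the derivative measures $\Delta_i$ of fine-tuning [3] was developed in Refs. [4–6]. Its most precise form is due to Fowlie and Herrera [7]. For identical logarithmic priors, they identified $\Delta_i$ with a Bayes factor at fixed values of the other parameters. They deduced that the full Bayes factor in favour of an untuned model obeys

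$$B_0\ \ge\ \max_i\,\min_x\,\Delta_i(x),\tag{1}$$

where $x$ runs over viable parameter points. They noted that their argument does not extend to $\min_x\max_i\Delta_i$, the quantity usually reported.

Two objections remain.

1. The big problem might be an artefact of the prior [8,9]. Replies have examined parametric families of priors [10], as has related work in cosmology [11]. These leave open arbitrary shapes and correlations.
2. The little problem might not be little. Equation (1) limits only how good a theory can be. A theory with a hundred parameters might be far worse than its derivative measures suggest.

Theorem 1 addresses the first objection and Theorem 2 the second. Theorem 3 combines them into a version of the main claim of Ref. [1] that holds uniformly over models and priors.

## II. Bayesian model comparison with a class of priors

Let a theory have parameters $x\in\mathbb R^n$, in any coordinates, with a lower semicontinuous prior density $p(x)$. On the open set $A$ allowed by searches, it predicts $r<n$ precisely measured quantities through a $C^1$ map $f$. Our main case is $f=\ln m$, where the weak scale $m\simeq125$ GeV is the Higgs mass parameter.

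Let $u$ be the measured value and $\Sigma=\{x\in A: f(x)=u\}$. We assume that $\Sigma$ is non-empty and that $J=\sqrt{\det(Df\,Df^T)}>0$ on it. The evidence is [5,12]

$$Z=\int_A p(x)\,\delta(f(x)-u)\,dx=\int_\Sigma \frac{p}{J}\,d\Sigma ,\tag{2}$$

and a Bayes factor is a ratio of evidences.

As in robust Bayesian analysis [13], we work with a class of priors. For a set $S$ of $r$ parameters, with complement $\bar S$, define

$$\Delta_S=\left|\det\frac{\partial f}{\partial x_S}\right|,\qquad \kappa_S=\int dx_{\bar S}\ \sup_{x_S}p(x).\tag{3}$$

For $f=\ln m$ and $x_i=\ln\theta_i$, the first is the usual measure $\Delta_i=|\partial\ln m/\partial\ln\theta_i|$.

The second is the average peak height of the conditional prior $p(x_S|x_{\bar S})$. It says how well we could guess $x_S$ if told every other parameter, and is a continuous version of the guessing probability used in cryptography [14]. An independent logarithmic prior spanning $L$ e-folds has $\kappa_i=1/L$. An independent Gaussian prior of width $0.01$ in $\ln\theta_i$ has $\kappa_i\simeq40$. Some such restriction is unavoidable, since a prior concentrated on $\Sigma$ rescues any theory.

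Finally, let $N$ bound the number of solutions of $f=u$ with $\Delta_S\neq0$ at fixed $x_{\bar S}$, for every $S$. If $m^2$ is quadratic in the mass parameters, we may take $N=2$.

## III. Bounding the big-hierarchy problem for every prior

**Theorem 1.** *Fix numbers $K_S>0$ and let*

$$\Gamma=\sup_{w}\ \inf_{x\in\Sigma}\ \sum_S w_S\,\frac{\Delta_S(x)}{K_S},\tag{4}$$

*where the weights $w_S\ge0$ sum to one. Over all priors with $\kappa_S\le K_S$ for every $S$,*

$$\frac1\Gamma\ \le\ \sup_p Z\ \le\ \frac N\Gamma .\tag{5}$$

*In particular, if solutions are unique, the supremum of the evidence is exactly $1/\Gamma$.*

*Proof of the upper bound.* Where $\Delta_S\ne0$, the implicit function theorem makes $\Sigma$ locally a graph over $x_{\bar S}$, with slope $G=-(\partial_Sf)^{-1}\partial_{\bar S}f$. Its area element is

$$d\Sigma=\sqrt{\det(1+GG^T)}\,dx_{\bar S}=\frac{J}{\Delta_S}\,dx_{\bar S}.$$

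Summing over the sheets of the graph gives

$$\int_\Sigma\frac pJ\,\Delta_S\,d\Sigma=\int dx_{\bar S}\sum_{\text{solutions}}p(x)\ \le\ N\kappa_S .\tag{6}$$

The measure $p\,d\Sigma/J$ on the left is the same for every $S$, and its total mass is $Z$. Multiply by $w_S/K_S$ and sum over $S$ to obtain

$$Z\,\inf_\Sigma\sum_Sw_S\frac{\Delta_S}{K_S}\le N.$$

Taking the supremum over $w$ gives the bound.

*Proof of the lower bound.* Fix $\epsilon>0$. Let $C$ be the convex hull of the vectors $(\Delta_S(x)/K_S)_S$ with $x\in\Sigma$. We claim that $C$ meets the open convex set $O=\{v: v_S<\Gamma+\epsilon\text{ for all }S\}$.

Otherwise a hyperplane separates them, as in the standard proof of the minimax theorem. Its normal $w$ can be taken non-negative, because $O$ is unbounded below in every coordinate. After normalizing $w$, we would have $w\cdot v\ge\Gamma+\epsilon$ throughout $C$, contradicting Eq. (4).

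Hence there are finitely many points $x^{(j)}\in\Sigma$ and probabilities $\nu_j$ with $\sum_j\nu_j\Delta_S(x^{(j)})<(\Gamma+\epsilon)K_S$ for all $S$. By continuity, there are compact patches $P_j\subset\Sigma$ of positive area such that

$$\sum_j\nu_j\max_{P_j}\Delta_S<(\Gamma+\epsilon)K_S\quad\text{for all }S.\tag{7}$$

Let $p_\delta=\sum_jh_j\mathbf 1_{U_j}$, where $U_j$ is the open $\delta$-neighbourhood of $P_j$ in $\mathbb R^n$ and

$$h_j=\frac{\nu_j}{(\Gamma+\epsilon)\int_{P_j}d\Sigma/J}.$$

This function contributes at least $1/(\Gamma+\epsilon)$ to Eq. (2). Its total mass tends to zero as $\delta\to0$.

In the same limit, the volume of the projection of $U_j$ onto $x_{\bar S}$ decreases to that of $P_j$. By the area formula, the latter is at most $\int_{P_j}(\Delta_S/J)\,d\Sigma$. Equation (7) therefore gives $\kappa_S[p_\delta]<K_S$ for small $\delta$.

Spread the remaining probability uniformly over an open cube of side $D$. This adds at most $D^{-r}$ to each $\kappa_S$, so the resulting prior is admissible for large $D$. Let $\epsilon\to0$. ∎

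If the number of solutions $N_S$ depends on $S$, the upper bound also holds with $K_S$ replaced by $N_SK_S$ and $N$ by one.

Let us compare this with Eq. (1). Take independent logarithmic priors of width $L$, and an untuned reference model with evidence $1/L$. Theorem 1 gives

$$B_0\ge\frac{\Delta_*}{N},\qquad \Delta_*=\sup_w\,\inf_\Sigma\,\sum_iw_i\Delta_i .\tag{8}$$

Putting all the weight on one parameter recovers Eq. (1), in which a unique solution was assumed. Equal weights give

$$B_0\ \ge\ \frac1{nN}\inf_\Sigma\sum_i\Delta_i\ \ge\ \frac1{nN}\inf_\Sigma\Big(\sum_i\Delta_i^2\Big)^{1/2}\ \ge\ \frac1{nN}\inf_\Sigma\,\max_i\Delta_i .\tag{9}$$

Thus the traditional minimized measure does bound the Bayes factor. For several observables, the Cauchy–Binet formula gives $\sum_S\Delta_S\ge J$. This yields a similar bound from the Jacobian measure of Ref. [5], whose square is the product of the non-zero eigenvalues of the fine-tuning matrix of Ref. [15].

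The factor $1/n$ in Eq. (9) is optimal even for independent logarithmic priors. Let $f=\max_ix_i$ on the part of $(0,L)^n$ where the maximum is unique. Then $N=1$ and all three aggregated measures equal one. The evidence is $Z=nu^{n-1}/L^n$, so $B_0\to1/n$ as $u\to L$. In particular, the inequality $B_0\ge\min_x\max_i\Delta_i$ is false in general.

The gain over Eq. (1) can be arbitrarily large. Consider a simplified supersymmetric relation that keeps the mixing between the gluino mass and the stop trilinear,

$$m^2=Q-\mu^2-m_H^2,\qquad Q=aM_3^2-bM_3A_t+cA_t^2,$$

with $a,b,c>0$ and $b^2<4ac$. Impose a search limit $M_3>R$, with prior ranges running from below $m$ to well above $R$.

The sensitivity to $M_3$ vanishes at $A_t=2aM_3/b$, and that to $A_t$ vanishes at $A_t=bM_3/(2c)$. Either $\mu$ or $m_H$ can lie below $m$ while the other cancels $Q$. The right side of Eq. (1) is therefore at most one, however strong the limit. By Euler's identity, on the other hand, $\Delta_{M_3}+\Delta_{A_t}\ge Q/m^2$. Equal weights on these two parameters give

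$$B_0\ \ge\ \Big(a-\frac{b^2}{4c}\Big)\frac{R^2}{4m^2}.\tag{10}$$

We now turn to the SM with cut-off $\Lambda$. At one loop [16],

$$m^2=m_0^2+\frac{\Lambda^2}{8\pi^2}\Big(6y^2-6\lambda-\tfrac94g^2-\tfrac34g'^2\Big).\tag{11}$$

The sensitivity to the bare mass can be small, since the bracket can vanish. We therefore put all the weight on $\ln y$, where $y>0$ is the top Yukawa coupling. There is at most one solution for $y$, and $\Delta_y=3y^2\Lambda^2/(4\pi^2m^2)$. For any prior supported on $y\ge y_0$ and $\Lambda\ge\Lambda_0$,

$$Z_{\rm SM}\ \le\ \frac{4\pi^2m^2}{3y_0^2\Lambda_0^2}\,\kappa_y .\tag{12}$$

The other parameters need not even have a density. Conditionally on them, the evidence is $p(\ln y|\text{rest})/\Delta_y$ at the solution, and averaging gives Eq. (12). For $y_0=0.3$ and $\Lambda_0=2.4\times10^{18}$ GeV, we find $Z_{\rm SM}\le4\times10^{-31}\kappa_y$.

The one-loop form is inessential. For any correction $\Lambda^2F$ with $\partial F/\partial\ln y\ge F_0>0$, the same argument gives $Z\le2m^2\kappa_y/(F_0\Lambda_0^2)$. This includes a finite threshold correction from a heavy particle with coupling $y$.

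## IV. The little-hierarchy problem: How bad can it be?

No lower bound holds for every prior, since a prior may avoid $\Sigma$. We first treat reference priors $p_0$ in which each parameter is independently Gaussian or flat on an interval. Logarithmic priors and correlated Gaussians are included through the choice of coordinates. Section V extends the result to any prior that contains such a component.

Rescale each coordinate to be standard Gaussian or flat on $[0,1]$. Set $\tau_i=1$ in the first case and $\tau_i=\frac2\pi x_i(1-x_i)$ in the second, and define

$$\mathcal LX=\frac1{p_0}\sum_i\partial_i\big(p_0\,\tau_i\,\partial_iX\big).$$

Here $X(x)$ is the predicted value of $m^2$, which may have either sign. We assume that $X$ is non-constant, that its gradient is locally Lipschitz, and that $X$ and its first two derivatives grow at most exponentially.

Write $E$ for the mean under $p_0$ and $T(t)=\Pr(X>t)$. Let $\rho=-T'$ be the predictive density. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\phi\circ\Phi^{-1}$.

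**Theorem 2.** *Let $s^2=E(\mathcal LX)^2$. For any number of parameters, and almost every $t$ with $0<T(t)<1$,*

$$\rho(t)\ \ge\ \frac{I(T)^2}{s\sqrt{T(1-T)}}\ \ge\ \frac{8}{\pi s}\,[T(1-T)]^{3/2}.\tag{13}$$

*The first inequality is sharp for every value of $T$. If $X$ is a polynomial of degree $d$ with prior standard deviation $\sigma$, then*

$$\rho(t)\ \ge\ \frac{4\,[T(1-T)]^{3/2}}{d(d+1)\,\sigma}.\tag{14}$$

If a theory can both overshoot and undershoot the weak scale, the surface between these outcomes cannot be small. The proof makes this quantitative with the level-set method of Talenti [17], whose Gaussian form is known in the theory of elliptic equations [18]. Related isoperimetric inequalities for polynomial images of convex bodies appear in Ref. [19]. Our contribution is the explicit form for flat and Gaussian priors together, and its use as a bound on the evidence.

*Proof.* The square $[-|z|,|z|]^2$ lies between the centred discs of radii $|z|$ and $\sqrt2|z|$. Comparing their Gaussian measures gives

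$$e^{-z^2}\ \le\ 4\Phi(z)\big(1-\Phi(z)\big)\ \le\ e^{-z^2/2}.\tag{15}$$

The right inequality says that $I(T)\ge4T(1-T)/\sqrt{2\pi}$, which proves the second step in Eq. (13).

Now put $x_i=\Phi(z_i)$ for flat parameters and $x_i=z_i$ for Gaussian ones, so that $z$ is standard Gaussian. The left inequality in Eq. (15) says that $\phi(z_i)^2\le\tau_i$ for flat parameters. Hence

$$|\nabla_zX|^2\le\sum_i\tau_i(\partial_iX)^2.\tag{16}$$

The Gaussian isoperimetric inequality [20] states that, in any dimension, a set of standard Gaussian measure $T$ has Gaussian perimeter at least $I(T)$. Apply it to the sets $\{X>t\}$. With $W=\{t_0<X<t_1\}$, the coarea formula gives

$$E\big[|\nabla_zX|\,\mathbf 1_W\big]\ \ge\ \int_{t_0}^{t_1}I(T(t))\,dt .\tag{17}$$

Next let $\psi=\int_{t_0}^{t_1}\mathbf 1_{X>t}\,dt$, whose gradient is $\mathbf 1_W\nabla X$ almost everywhere. Integration by parts produces no boundary terms, because $p_0\tau_i$ vanishes at the ends of each range. In particular $E\,\mathcal LX=0$. Using Eq. (16) and then the Cauchy–Schwarz inequality,

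$$
\begin{aligned}
E\big[|\nabla_zX|^2\mathbf 1_W\big]&\le E\sum_i\tau_i\,\partial_i\psi\,\partial_iX=-E[\psi\,\mathcal LX]\\
&=-\int_{t_0}^{t_1}E\big[(\mathbf 1_{X>t}-T(t))\,\mathcal LX\big]\,dt\\
&\le s\int_{t_0}^{t_1}\sqrt{T(1-T)}\,dt .
\end{aligned}\tag{18}
$$

A second use of Cauchy–Schwarz combines Eqs. (17) and (18):

$$\Big(\int_{t_0}^{t_1}I(T)\,dt\Big)^2\le\big[T(t_0)-T(t_1)\big]\;s\int_{t_0}^{t_1}\sqrt{T(1-T)}\,dt .$$

The monotone function $T$ is differentiable almost everywhere. At such a point, divide by $(t_1-t_0)^2$ and let $t_1\to t_0$. This proves Eq. (13).

For sharpness, take one Gaussian parameter and choose $z_0$ with $1-\Phi(z_0)=T$. Define the increasing function $X$ by

$$\phi(z)X'(z)=\frac{s}{\sqrt{T(1-T)}}\int_z^\infty(\mathbf 1_{v>z_0}-T)\,\phi(v)\,dv .$$

Then $E(\mathcal LX)^2=s^2$ and $\phi(z_0)X'(z_0)=s\sqrt{T(1-T)}$. At $t=X(z_0)$, the continuous density $\rho=\phi/X'$ equals the first bound in Eq. (13).

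Finally, products of Hermite polynomials in the Gaussian coordinates and shifted Legendre polynomials in the flat ones are orthogonal eigenfunctions of $-\mathcal L$. A factor of degree $k$ contributes $k$ or $\frac2\pi k(k+1)$ to the eigenvalue, respectively. For total degree at most $d$, every eigenvalue is at most $\frac2\pi d(d+1)$, and constants have eigenvalue zero. Expanding $X$ in this basis gives $s\le\frac2\pi d(d+1)\sigma$, and Eq. (14) follows. ∎

The bounds hold wherever $T$ is continuously differentiable, which we assume at the measured value. Otherwise they should be averaged over the experimental resolution.

At large $\tan\beta$ and fixed couplings, neglecting threshold corrections, the Higgs mass parameter of the minimal supersymmetric SM is quadratic in $\mu$ and the soft masses. Equation (14) then applies with $d=2$, however many soft terms are free. Only two numbers are needed: the spread $\sigma$ and the probability $T$ of overshooting. For heavy superpartners, $T$ is essentially the probability of electroweak symmetry breaking. Smooth non-polynomial corrections are covered by Eq. (13).

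## V. The little problem is little compared with the big one

We compare the theories on the weak scale and the null searches. Measurements of dimensionless couplings are treated as background information, already included in both priors.

**Theorem 3.** *Let the SM obey Eq. (11), with any prior supported on $y\ge y_0$ and $\Lambda\ge\Lambda_0$. Let a natural theory have any prior $p\ge q\,p_0$, where $p_0$ is a reference prior supported on unexcluded points. Suppose that under $p_0$ the predicted $m^2$ is a quadratic polynomial with standard deviation $\sigma$, and exceeds its measured value with probability between $\eta$ and $1-\eta$. Then*

$$\frac{Z_{\rm nat}}{Z_{\rm SM}}\ \ge\ \frac{q\,[\eta(1-\eta)]^{3/2}\,y_0^2}{\pi^2\kappa_y}\ \frac{\Lambda_0^2}{\sigma}.\tag{19}$$

*Proof.* The evidence is linear and increasing in the prior, and the density of $\ln m$ is $2m^2\rho(m^2)$. Equation (14) with $d=2$ gives

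$$Z_{\rm nat}\ \ge\ \frac43\,q\,[\eta(1-\eta)]^{3/2}\,\frac{m^2}{\sigma}.\tag{20}$$

Divide by Eq. (12). ∎

By averaging, it suffices that the hypotheses hold at each fixed value of the couplings. The remaining fraction $1-q$ of the prior is arbitrary.

To illustrate, take $\sigma=(10\text{ TeV})^2$ and $\eta=0.1$. Take $q=10^{-3}$, which allows one e-fold in forty for the overall scale and a further factor of 25 for everything else. With $y_0$ and $\Lambda_0$ as before,

$$\frac{Z_{\rm nat}}{Z_{\rm SM}}\ \ge\ \frac{1.4\times10^{22}}{\kappa_y}.\tag{21}$$

With these inputs the Bayes factor exceeds $10^{20}$ for *every* SM prior with $\kappa_y\le100$. It is smaller than the $10^{30}$ of Refs. [1,2] because it is a guarantee over both classes of priors, with pessimistic inputs.

To erase it, the SM prior must have $\kappa_y\gtrsim10^{22}$. The other parameters must then determine the top Yukawa coupling in advance to about 22 digits, or to more digits with correspondingly smaller probability. A prior that directly favours a small renormalized mass is of this kind. So is one that gives enough weight to an unknown mechanism for the hierarchy.

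## VI. New physics is probably just around the corner

Reference [1] closed with the claim that natural theories keep predicting new physics just beyond current limits. The underlying quadratic suppression of heavy spectra is familiar [4,21]. Our bounds make it uniform and non-asymptotic.

Write $m^2=M^2Y$, where $M$ is the scale of new physics and $Y$ is dimensionless. Idealize a null search as excluding exactly $M<R$. The posterior is then

$$p(\ln M|\text{data})\ \propto\ p(\ln M)\,M^{-2}\,\rho_M(m^2/M^2),\qquad M>R,\tag{22}$$

where $\rho_M$ is the conditional density of $Y$.

Theorems 1 and 2, applied to $Y$, supply bounds $\rho_-\le\rho_M(m^2/M^2)\le\rho_+$. For example, suppose that for every $M>R$ the following hold:

- $Y$ is quadratic under a reference prior, with standard deviation at most $\sigma_Y$.
- $Y$ exceeds $m^2/M^2$ with probability in $[\eta,1-\eta]$.
- One flat parameter enters $Y$ only through a linear term, whose range has length $\ell$.

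Then we may take $\rho_+=1/\ell$ and $\rho_-=2[\eta(1-\eta)]^{3/2}/(3\sigma_Y)$.

Let $k>1$, and suppose that $p(\ln M+\ln k)\le k^\alpha p(\ln M)$ for $M>R$. The substitution $M\to kM$ gives

$$\int_{M>kR}p(\ln M)M^{-2}\,d\ln M\ \le\ k^{\alpha-2}\int_{M>R}p(\ln M)M^{-2}\,d\ln M .$$

Combining this with Eq. (22),

$$\Pr(M>kR\,|\,\text{data})\ \le\ \frac{\rho_+}{\rho_-}\,k^{\alpha-2}.\tag{23}$$

This bound does not depend on $R$, so it survives successive null results as long as the hypotheses do. For a logarithmic prior, $\alpha=0$. With $\eta=1/4$ and $\sigma_Y=\ell/2$, a sevenfold increase in reach then gives a discovery probability above 80%, conditional on the theory. The bound is empty for $\alpha\ge2$, a possibility raised in the string landscape [22].

## VII. Summary and discussion

We determined the largest evidence available from any prior with limited advance knowledge of the parameters. The answer is exact when solutions are unique, and holds within a factor $N$ otherwise. It singles out one way to aggregate derivative measures: average them with weights, minimize over viable points, and then optimize the weights. The bound of Ref. [7] is a special case. The traditional minimized measure also bounds the Bayes factor, with an optimal factor of $1/n$.

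We also bounded the evidence from below. If a quadratic theory can fall on either side of the weak scale within an unexcluded region, that region has evidence at least of order $m^2/\sigma$ per unit prior weight, whatever the number of parameters. Equation (19) then separates the two hierarchy problems by an explicit multiple of $\Lambda_0^2/\sigma$.

The results have limits. They do not fix prior odds, and they omit the Bayes factor from dimensionless measurements such as the Higgs quartic coupling. The inputs $q$, $\eta$ and $\sigma$ in our example are illustrative, and must be checked for a given model.

As in Ref. [1], the comparison also assumes that the SM receives corrections from a high scale. If a theory without such corrections is viable, Eqs. (8) and (10) show that null searches favour it over the supersymmetric example, by a factor growing with the square of their reach. The little-hierarchy problem is little in comparison with the big one, but it would be real evidence for an untuned rival.
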